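\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\un}[1]{\underline{#1}}
\newcommand\E{\mathbb{E}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\M{\mathbb{M}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\D{\mathcal{D}}
\newcommand\EE{\mathcal{E}}
\newcommand\RR{\mathcal{R}}
\newcommand\T{\mathcal{T}}
\newcommand\LL{\mathbf{L}}
\newcommand\ii{\mathbf{i}}
\newcommand\eps{\varepsilon}

\title{The optimal error in the free approximation of polynomials in deterministic matrices and iid GUE matrices}
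\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a self-adjoint non-commutative polynomial, $X^N$ a tuple of independent GUE matrices of size $N$, and $Z$ an arbitrary tuple of deterministic matrices in $\M_N(\C)\otimes\M_M(\C)$. Collins, Guionnet and Parraud showed that the expectation of
$$\frac1{MN}\Tr f\big(P(X^N\otimes I_M,Z,Z^*)\big)$$
is within $O(M^2N^{-2}\norm f_{\CC^6})$ of its free counterpart. We determine the worst-case error in terms of $M$, $N$ and the regularity of $f$. For every real $s>1$, the expectation has an expansion in powers of $M^2/N^2$ with remainder
$$O\big((M/N)^{(s+1)/2}\norm f_{\CC^s}\big),$$
and one fixed polynomial attains this bound, up to a constant, for every $s>1$ and all $M\le N$. In particular the estimate of Collins, Guionnet and Parraud holds with $\CC^3$ in place of $\CC^6$, and then neither the number of derivatives nor the factor $M^2$ can be lowered. More generally, a remainder of order $(M/N)^{2k}$ requires exactly $4k-1$ derivatives. For $0<s\le1$ we find the error up to a logarithm.
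\end{abstract}

\section{Introduction}

Voiculescu \cite{Voi} discovered that the spectral distribution of a polynomial in large independent GUE matrices can be computed by replacing the matrices with free semicircular variables. Finer questions on the spectrum depend on the size of the error in this replacement. Haagerup and Thorbj\o rnsen \cite{HT} found that, for linear pencils and smooth test functions, the error in expectation is of order $N^{-2}$. This is small enough to detect a single eigenvalue, and it led them to the convergence of operator norms. Male \cite{Male} then added deterministic matrices to the model.

Collins, Guionnet and Parraud \cite{CGP} gave a quantitative form of this estimate for all polynomials. They allow arbitrary deterministic matrices in $\M_N(\C)\otimes\M_M(\C)$, with the GUE matrices acting on the first factor. Their main theorem bounds the error by $M^2N^{-2}\norm f_{\CC^6}$. A sharper version uses the fourth moment of $|\hat f|$, which still dominates $\Vert f^{(4)}\Vert_\infty$.

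Several papers have since built on this result. For $M=1$, Parraud \cite{Par1} obtained an expansion to all orders, with a remainder bounded by $N^{-2k}\norm f_{\CC^{4k+2}}$. Bandeira, Boedihardjo and van Handel \cite{BBvH} compared general Gaussian matrices with their free models. Their resolvent estimate has the same singularity $|\Im z|^{-5}$ as the one in \cite{CGP}. When all the deterministic matrices have the form $I_N\otimes Y$, Parraud \cite{Par2} and Chen, Garza-Vargas and van Handel \cite{CGV} proved expansions which are uniform in $M$, using at least four derivatives for each power of $N^{-2}$. These last two expansions do not cover deterministic matrices acting on $\C^N$. To our knowledge, the optimal regularity in the setting of \cite{CGP} has not been determined, even for $M=1$.

We answer this question, first at the order considered in \cite{CGP}. Below, $\tau$ is the normalized trace, $\norm Z=\max_j\norm{Z_j}$, and $P(Y,Z)$ stands for $P(Y\otimes I_M,Z,Z^*)$. The norm $\norm f_{\CC^s}$ is the sum of the supremum norms of $f,f',\dots,f^{(\lfloor s\rfloor)}$, to which we add the H\"older seminorm of order $s-\lfloor s\rfloor$ of the last derivative if $s$ is not an integer.

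\begin{theorem}\label{main1}
Consider
\begin{itemize}
\item independent GUE matrices $X^N=(X_1^N,\dots,X_d^N)$ of size $N$,
\item a free semicircular system $x=(x_1,\dots,x_d)$, free from $\M_N(\C)$,
\item deterministic matrices $Z=(Z_1,\dots,Z_q)$ in $\M_N(\C)\otimes\M_M(\C)$,
\item a self-adjoint polynomial $P$ in $d+2q$ non-commuting variables.
\end{itemize}
There is a polynomial $L_P$, determined by $P$, such that for all $M,N$ and all $f\in\CC^3(\R)$,
$$\Big|\E\big[\tau\big(f(P(X^N,Z))\big)\big]-\tau\big(f(P(x,Z))\big)\Big|\le \frac{M^2}{N^2}\,L_P(\norm Z)\,\norm f_{\CC^3}.$$
\end{theorem}

This is the case $s=3$ of a result which holds for every regularity $s>1$.

\begin{theorem}\label{main2}
In the setting of Theorem \ref{main1}, there are distributions $(\alpha_j)_{j\ge0}$, supported in the spectrum of $P(x,Z)$, with
$$\alpha_0(f)=\tau\big(f(P(x,Z))\big),\qquad |\alpha_j(f)|\le L_{P,j}(\norm Z)\norm f_{\CC^{4j-1}}\quad(j\ge1),$$
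such that for every real $s>1$, all $M\le N$ and all $f\in\CC^s(\R)$,
$$\Bigg|\E\big[\tau\big(f(P(X^N,Z))\big)\big]-\sum_{0\le j<\frac{s+1}4}\Big(\frac MN\Big)^{2j}\alpha_j(f)\Bigg|\le \Big(\frac MN\Big)^{\frac{s+1}2}L'_{P,s}(\norm Z)\,\norm f_{\CC^s}.$$
The polynomials $L_{P,j}$ and $L'_{P,s}$ depend only on their indices. The $\alpha_j$ do not change when $(N,Z)$ is replaced by $(\ell N,I_\ell\otimes Z)$.
\end{theorem}

The last property determines the $\alpha_j$ uniquely, by letting $\ell\to\infty$. Both theorems are optimal.

\begin{theorem}\label{lower}
Let $P=Z_1X_1Z_1^*+Z_2X_2Z_2^*+Z_3+Z_3^*$ and $s>0$. There is $c_s>0$ such that for all $M\le N$ one can find
\begin{itemize}
\item matrices $Z_1,Z_2,Z_3\in\M_N(\C)\otimes\M_M(\C)$ of norm at most $1$,
\item a non-zero function $f\in\CC_c^\infty(\R)$ whose support is disjoint from the spectrum of $P(x,Z)$, so that $\alpha_j(f)=0$ for every $j$,
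\end{itemize}
for which
$$\E\big[\tau\big(f(P(X^N,Z))\big)\big]\ge c_s\Big(\frac MN\Big)^{\min\left(s,\frac{s+1}2\right)}\norm f_{\CC^s}.$$
\end{theorem}

Some comments are in order.
\begin{itemize}
\item A remainder of order $(M/N)^{2k}\norm f_{\CC^s}$ holds for all $P$ and $Z$ if and only if $s\ge4k-1$. This is already so for $M=1$. Parraud \cite{Par1} observed that a cost of three derivatives per order would give the Tracy--Widom exponent. Theorem \ref{lower} shows that four are needed once deterministic matrices are allowed.
\item The factor $M^2$ in Theorem \ref{main1} is sharp for every $M\le N$. In the special case $Z=I_N\otimes Y$, the results of \cite{Par2,CGV} remove it for smoother $f$, and our theorems do not contain those results.
\item For compactly supported $f$, the derivatives only have to be controlled in $L^1$, see Theorem \ref{sobolev}. For a bump of width $h$ the error in Theorem \ref{main1} is thus $O(M^2N^{-2}h^{-2})$, where the sharper version in \cite{CGP} gives $O(M^2N^{-2}h^{-4})$.
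\item We assume nothing about the distribution of $P(x,Z)$, and no stability of the associated Dyson equation.
\end{itemize}

The proof also replaces the power $|\Im z|^{-5}$ of \cite[Corollary 1.3]{CGP} by $|\Im z|^{-3}$.

\begin{cor}\label{stieltjes}
In the setting of Theorem \ref{main1}, if $0<|\Im z|\le1$, then
$$\Big|\E\big[\tau\big((z-P(X^N,Z))^{-1}\big)\big]-\tau\big((z-P(x,Z))^{-1}\big)\Big|\le\frac{M^2}{N^2}\,\frac{L_P(\norm Z)}{|\Im z|^3}.$$
\end{cor}

In the remaining range $s\le1$ we reach the exponent of Theorem \ref{lower}, but with a logarithm that we have not removed. For $s=1$ the next bound should be compared with the bound $M^2N^{-1/3}$ of \cite[Corollary 1.4]{CGP}.

\begin{cor}\label{rough}
In the setting of Theorem \ref{main1}, if $0<s\le1$ and $M\le N$, then
$$\Big|\E\big[\tau\big(f(P(X^N,Z))\big)\big]-\tau\big(f(P(x,Z))\big)\Big|\le \Big(\frac MN\log\frac{eN}M\Big)^sL'_{P,s}(\norm Z)\,\norm f_{\CC^s}.$$
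\end{cor}

Section \ref{framework} collects the standard tools. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{proofs}. The two corollaries and Theorem \ref{lower} are proved in Section \ref{conseq}.

\section{Framework and classical facts}\label{framework}

\subsection{Free probability}

We write $\M_n=\M_n(\C)$. Let $\mathcal H$ be an infinite dimensional real Hilbert space. Let $x_i(v)$, for $1\le i\le d$ and $v\in\mathcal H$, be a semicircular family which is linear in $v$ and has covariance $\tau(x_i(v)x_j(w))=\delta_{ij}\langle v,w\rangle$. For a unit vector $v$, the tuple $x(v)$ is a copy of $x$. Let $\A_N$ be the tracial von Neumann free product of $\M_N$ with the algebra generated by this family.

We work in $\M_D\otimes\A_N$, for an integer $D$ chosen below. Tensor factors equal to the identity are omitted, so $\M_D$ and $\A_N$ are commuting subalgebras. We write $\norm B_p=\tau(|B|^p)^{1/p}$. The trace preserving conditional expectations onto $\M_D$ and $\M_D\otimes\M_N$ are denoted by $\EE_0$ and $\EE_1$, and we abbreviate $\un B=\EE_1(B)$. The free Wick formula \cite[Chapter 9]{MS} takes the following form.

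\begin{prop}\label{wick}
If $B_0,\dots,B_n\in\M_D\otimes\M_N$, then $\EE_1(B_0x_{i_1}(v_1)B_1\cdots x_{i_n}(v_n)B_n)$ is a sum over the non-crossing pairings of the semicircular letters. Each term is computed from the inside out by the rule
$$x_i(v)\,B\,x_j(w)\ \longrightarrow\ \delta_{ij}\langle v,w\rangle\,\EE_0(B).$$
\end{prop}

Besides H\"older's inequality, we use the conditional Cauchy--Schwarz inequality
\begin{equation}\label{CS}
\EE_1(BB')^*\,\EE_1(BB')\le\norm{\EE_1(BB^*)}\,\EE_1(B'^*B'),
\end{equation}
and the following bound, valid for $\theta,Y\ge0$ and any $c$:
\begin{equation}\label{ALT}
\tau\big((\theta^{1/2}cYc^*\theta^{1/2})^{3/2}\big)\le\tau\big(\theta^{3/2}(cYc^*)^{3/2}\big)\le\norm c\,\tau\big(\theta^{3/2}cY^{3/2}c^*\big).
\end{equation}
The first step is the Araki--Lieb--Thirring inequality \cite{Kos}. The second is the operator Jensen inequality \cite{HP} for the operator convex function $u\mapsto u^{3/2}$.

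\subsection{Non-commutative polynomials and linearization}

We use the self-adjoint linearization of Anderson \cite{And}, see also \cite[Section 3]{BMS}.

\begin{prop}
For every self-adjoint polynomial $P$ there is a self-adjoint $m\times m$ matrix $\LL=\left(\begin{smallmatrix}0&\mathbf u^*\\ \mathbf u&\Gamma\end{smallmatrix}\right)$, with blocks of sizes $1$ and $m-1$ and entries of degree at most one, such that $\Gamma$ has an inverse with polynomial entries and $P=-\mathbf u^*\Gamma^{-1}\mathbf u$.
\end{prop}

Let $\Lambda=\diag(1,0,\dots,0)\in\M_m$. Block multiplication gives
\begin{align}
z\Lambda-\LL&=\Omega^*\diag(z-P,-\Gamma)\,\Omega, &\Omega&=\begin{pmatrix}1&0\\ \Gamma^{-1}\mathbf u&1\end{pmatrix},\label{factor}\\
(z\Lambda-\LL)^{-1}&=V(z-P)^{-1}V^*-\diag(0,\Gamma^{-1}), &V&=\begin{pmatrix}1\\-\Gamma^{-1}\mathbf u\end{pmatrix}.\label{schur}
\end{align}
From now on $D=mM$ and $\eps=M/N$. For a $d$-tuple $Y$ of self-adjoint elements of $\A_N$, the value of $\LL$ at $(Y,Z)$ has the form
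$$\LL(Y)=\LL(0)+\sum_ia_iY_i,\qquad \LL(0)\in\M_D\otimes\M_N,\quad a_i=a_i^*\in\M_m\subset\M_D.$$
We set $\eta(B)=\sum_ia_i\EE_0(B)a_i$.

\subsection{GUE random matrices}

Let $(e_\nu)$ be an orthonormal basis of the Hermitian $N\times N$ matrices for the scalar product $\Tr(AB)$. Let $W_t$ be the $d$-tuple whose $i$-th matrix is $N^{-1/2}\sum_\nu w_{i,\nu}(t)e_\nu$, where the $w_{i,\nu}$ are independent standard Brownian motions. We take $X^N=W_1$. The generator of $W$ is $\frac12\Delta$, where $\Delta=N^{-1}\sum_{i,\nu}\partial_{i,\nu}^2$.

For $\alpha=(i,\nu)$ put $A_\alpha=N^{-1/2}a_ie_\nu$. In terms of matrix units, $\sum_\nu e_\nu\otimes e_\nu=\sum_{r,r'}E_{rr'}\otimes E_{r'r}$. Hence
\begin{equation}\label{cov}
\sum_\alpha A_\alpha BA_\alpha=\eta(B)\qquad\text{for }B\in\M_D\otimes\M_N.
\end{equation}
Finally, $\mathbb P(\norm{X_i^N}>3)\le Ce^{-cN}$ for universal constants $c,C>0$, and each moment of $\norm{X^N_i}$ is bounded uniformly in $N$. See for instance \cite{DS}.

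\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{proofs}

\subsection{Overview of the proof}

As in \cite{CGP}, we interpolate between GUE matrices and semicircular variables, and as in \cite{Par1} we iterate the resulting formula. The auxiliary random matrices of Lemma \ref{twist}, which produce the factor $M^2$, are a variant of a device from \cite{CGP}.

At time $t$ of the interpolation, the error is a trace of four products of resolvents. We arrange it so that two of the four have been averaged over a semicircular noise of variance $t$. A resolvent at height $y=\Im z$ has size $1/y$. After averaging, the Dyson equation replaces $y$ by a larger matrix $y(1+r_y)\in\M_D$, where $r_y\ge0$ decreases with $y$. We pass this gain to the neighbouring factors and use H\"older's inequality with exponents $(3,\infty,3,3)$. The contribution of the scale $y$ is then bounded by increments of the monotone function $\tau((1+r_y)^{-1/2})\in[0,1]$. The sum over all scales therefore converges, and this is why we reach the endpoint $4k-1$.

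Interpolation gives Theorem \ref{main2} for $s\ge3$. For $s<3$ we also need the scales $y<\sqrt\eps$. There we add a matrix $\gamma$ to the spectral parameter and choose it by optimizing against a logarithmic barrier. Barrier and comparison arguments appear in other spectral problems, for example in \cite{BSS,BDLL}.

Throughout this section, $H$ is a $d$-tuple of Hermitian matrices of size $N$. The letter $C$ denotes a quantity bounded by a polynomial in $\norm Z$ and $\norm H$, and $L$ a quantity bounded by a polynomial in $\norm Z$. These polynomials may depend on $P$, on $k$ and $s$, and on the lengths of the words defined below. They never depend on $M,N,t,z$ or $\gamma$.

\subsection{Proof of Theorem \ref{main1}}

We prove a stronger statement. Put $\norm f_{W^{n,1}}=\sum_{l\le n}\Vert f^{(l)}\Vert_{L^1}$ and
$$\RR_k(f)=\E\big[\tau\big(f(P(X^N,Z))\big)\big]-\sum_{j<k}\eps^{2j}\alpha_j(f).$$

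\begin{theorem}\label{sobolev}
There are distributions $\alpha_j$, supported in the spectrum of $P(x,Z)$ and invariant under $(N,Z)\mapsto(\ell N,I_\ell\otimes Z)$, such that $\alpha_0(f)=\tau(f(P(x,Z)))$ and, for all $k\ge1$, all $M,N$ and all $f\in\CC_c^{4k-1}(\R)$,
$$|\alpha_k(f)|\le L\norm f_{W^{4k-1,1}},\qquad|\RR_k(f)|\le L\,\eps^{2k}\norm f_{W^{4k-1,1}}.$$
\end{theorem}

Let $z=\lambda+\ii y$ with $0<y\le1$, and let $\gamma\in\M_D$ satisfy $0\le\gamma\le1/y$. Only $\gamma=0$ is needed for Theorem \ref{sobolev}. Set
$$b=z\Lambda+(1+\ii)\gamma,\qquad\sigma_0=y+\gamma,\qquad G_v=\big(b-\LL(H+x(v))\big)^{-1},\qquad\Theta_v=y-\Im G_v,$$
where $v\in\mathcal H$ and $\norm v\le1$.

\begin{lemma}\label{ward}
The inverse $G_v$ exists and $\norm{G_v}\le C/y$. Moreover $G_v^*\sigma_0G_v\le C\Theta_v$ and $G_v\sigma_0G_v^*\le C\Theta_v$.
\end{lemma}

\begin{proof}
Let $T$ be $b-\LL(H+x(v))$ or its adjoint, and let $\xi$ be a vector. The last $m-1$ rows of $T\xi$ and the bound $\norm{\Gamma^{-1}}\le C$ give $\norm\xi\le C(\norm{\Lambda\xi}+\norm{\gamma\xi}+\norm{T\xi})$. Since $\Im b=y\Lambda+\gamma$ and $y\gamma^2\le\gamma$, we obtain
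\begin{equation}\label{coercive}
\langle\xi,\sigma_0\xi\rangle\le C\big(\langle\xi,(\Im b)\xi\rangle+y\norm{T\xi}^2\big).
\end{equation}
Also $\langle\xi,(\Im b)\xi\rangle\le\norm\xi\norm{T\xi}$. So $\norm\xi\le C\norm{T\xi}/y$ for both choices of $T$, which proves the first claim. For the others, apply \eqref{coercive} to $G_v\xi$ and $G_v^*\xi$, and use
\begin{equation}\label{wardid}
-\Im G_v=G_v^*(\Im b)G_v=G_v(\Im b)G_v^*.\qedhere
\end{equation}
\end{proof}

\begin{defi}
A \emph{word} of length $n\ge1$ and variance $t\in[0,1]$ is an expression
$$Q=c_0G_{v_1}c_1G_{v_2}\cdots G_{v_n}c_n,\qquad c_j\in\M_D,\quad\norm{v_j}^2=t,$$
viewed as a function of $H$ and $b$. It is \emph{reduced} if $c_0=c_n=1$. We write
$$Q_{\le p}=c_0G_{v_1}\cdots G_{v_p},\qquad Q_{\ge p}=G_{v_p}\cdots G_{v_n}c_n,\qquad Q_{[p,p']}=G_{v_p}c_p\cdots G_{v_{p'}}.$$
\end{defi}

\begin{lemma}\label{ibp}
Let $Q,Q'$ be words with vectors $(v_p),(v'_{p'})$, let $e\in\mathcal H$ and $B\in\M_D\otimes\M_N$. Then
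\begin{align}
\EE_1(x_i(e)Q)&=\sum_p\langle e,v_p\rangle\,\EE_0(Q_{\le p})\,a_i\,\un{Q_{\ge p}},\label{SD}\\
\EE_1(QBQ')&=\un Q\,B\,\un{Q'}+\sum_{p,p'}\langle v_p,v'_{p'}\rangle\,\EE_1\Big(Q_{\le p}\;\eta\big(\un{Q_{\ge p}}\,B\,\un{Q'_{\le p'}}\big)\,Q'_{\ge p'}\Big).\label{inner}
\end{align}
\end{lemma}

\begin{proof}
Replace $b$ by $b+\zeta$ with $\Im\zeta>0$. Both identities are holomorphic in $\zeta$ and continuous at $\zeta=0$, so we may take $|\zeta|$ large. We can then expand each resolvent in a Neumann series and apply Proposition \ref{wick}. Marking one semicircular letter in the series of $G_v$ produces $\sum_iG_va_ix_i(v)G_v$. Sorting the pairings by the partner of $x_i(e)$ gives \eqref{SD}.

In \eqref{inner}, the pairings with no pair joining $Q$ to $Q'$ give the first term. In any other pairing the joining pairs are nested, and we mark the innermost one. No joining pair lies inside it, and the pairing outside it is arbitrary. This gives the sum.
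\end{proof}

For reduced words of a common variance, define
\begin{align*}
\B(Q_1,Q_2,Q_3,Q_4)&=\sum_\alpha\tau\Big(\eta\big(\un{Q_1}A_\alpha\un{Q_2}\big)\,Q_3A_\alpha Q_4\Big),\\
\mathcal X(S,S')&=\sum_\alpha\tau(SA_\alpha S'A_\alpha)-\tau\big(S\,\eta(S')\big).
\end{align*}
By \eqref{cov}, the subtracted term equals $\sum_\alpha\tau(\un SA_\alpha\un{S'}A_\alpha)$. So if $S,S'$ have vectors $(v_p),(v'_{p'})$, then \eqref{inner} gives
\begin{equation}\label{crossing}
\mathcal X(S,S')=\sum_{p,p'}\langle v_p,v'_{p'}\rangle\,\B(S_{\ge p},S'_{\le p'},S'_{\ge p'},S_{\le p}).
\end{equation}

Let $Q$ be a word of variance $t_0$ and $e$ a unit vector orthogonal to its vectors. For $t\in[t_0,1]$, let $Q^t$ be the word of variance $t$ obtained by adding $\sqrt{t-t_0}\,e$ to each vector. We put $\D=\frac12\Delta-\partial_t$, where $\Delta$ acts on $H$.

\begin{lemma}\label{defect}
We have $\D\,\tau(Q^t)=\sum_{j\le l}\mathcal X\big(Q^t_{\ge l}Q^t_{\le j},\,Q^t_{[j,l]}\big)$.
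\end{lemma}

\begin{proof}
Write $S=Q^t_{\ge l}Q^t_{\le j}$ and $S'=Q^t_{[j,l]}$. Differentiating the resolvents twice gives
$$\tfrac12\Delta\tau(Q^t)=\sum_{j\le l}\sum_\alpha\tau(SA_\alpha S'A_\alpha).$$
On the other hand, for $t>t_0$,
$$\partial_t\tau(Q^t)=\frac1{2\sqrt{t-t_0}}\sum_{i,j}\tau\big(a_ix_i(e)\,Q^t_{\ge j}Q^t_{\le j}\big).$$
Apply \eqref{SD}. Every scalar product equals $\sqrt{t-t_0}$, and every pair $j\le l$ occurs twice, including when $j=l$. Thus $\partial_t\tau(Q^t)=\sum_{j\le l}\tau(S\eta(S'))$.
\end{proof}

Next we write $\B$ as a single trace. For $B_1,B_2\in\M_D\otimes\M_N$ and arbitrary $B_3,B_4$, let
$$\T(B_1,B_2,B_3,B_4)=\frac1N\sum_{r,r'}\tau\Big(\EE_0(B_1E_{rr'}B_2)\,\EE_0(B_3E_{r'r}B_4)\Big).$$
Then
\begin{equation}\label{BT}
\B(Q_1,Q_2,Q_3,Q_4)=\sum_{i,i'}\T\big(a_i\un{Q_1},\,a_{i'}\un{Q_2},\,a_iQ_3,\,a_{i'}Q_4\big).
\end{equation}
A factor from $\M_D$ can be moved from the right of one argument of $\T$ to the left of the next one, cyclically, without changing the value.

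\begin{lemma}\label{twist}
If $U,U'$ are independent Haar unitaries in $\M_D$, then
$$\T(B_1,B_2,B_3,B_4)=\frac{D^2}{N^2}\,\E\big[\tau\big(U'^*B_2UB_1U'\cdot B_4U^*B_3\big)\big].$$
\end{lemma}

\begin{proof}
For $c,c'\in\M_D$ we have $\tau(cc')=D^2\,\E[\tau(Uc)\tau(U^*c')]$. Therefore
$$\T=\frac{D^2}N\,\E\sum_{r,r'}\tau(E_{rr'}B_2UB_1)\,\tau(E_{r'r}B_4U^*B_3).$$
For $B\in\M_D\otimes\M_N$, the matrix $N\sum_{r,r'}\tau(E_{rr'}B)E_{r'r}$ is the normalized partial trace of $B$ over $\M_D$. This partial trace equals $\E[U'^*BU']$, and we take $B=B_2UB_1$.
\end{proof}

We can now derive the expansion. Let $\gamma=0$. Combine Lemma \ref{defect}, \eqref{crossing}, \eqref{BT} and Lemma \ref{twist}. Move the vectors of $Q_1$ and of $Q_2$ isometrically into two new subspaces of $\mathcal H$, orthogonal to each other and to all vectors used so far. By \eqref{inner}, the trace is unchanged if $\un{Q_1}$ and $\un{Q_2}$ are replaced by these copies. Hence, if $Q$ has length $n$,
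$$\D\,\tau(Q^t)=\eps^2\,\tau(\mathcal KQ^t),$$
where $\mathcal KQ^t$ is an average, over $U$ and $U'$, of finite linear combinations of words of length $n+4$ and variance $t$. The number of terms and the norms of their coefficients are bounded in terms of $P$, $n$ and the norms of the coefficients of $Q$. We choose the new vectors and subspaces independently of the time parameters. As formal expressions, the words involve neither $N$ nor $Z$.

The function $\tau(Q^t)$ and its derivatives in $H$ grow at most polynomially, so It\^o's formula gives
$$\E\,\tau\big(Q(W_{1-t_0})\big)=\tau\big(Q^1(0)\big)+\eps^2\int_{t_0}^1\E\,\tau\big((\mathcal KQ^t)(W_{1-t})\big)\,dt.$$
Start from the word $Q_\emptyset=m\Lambda G_0$ of variance $0$, and define $Q_{t_1\dots t_k}=\mathcal KQ_{t_1\dots t_{k-1}}^{t_k}$ by linearity. By \eqref{schur} and iteration,
\begin{equation}\label{expansion}
\E\,\tau\big((z-P(X^N,Z))^{-1}\big)=\sum_{j<k}\eps^{2j}F_j(z)+\eps^{2k}R_k(z),
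\end{equation}
where, with integrals over ordered times in $[0,1]$,
$$F_j(z)=\int\tau\big(Q^1_{t_1\dots t_j}(0)\big)\,dt_1\cdots dt_j,\qquad R_k(z)=\int\E\,\tau\big(Q_{t_1\dots t_k}(W_{1-t_k})\big)\,dt_1\cdots dt_k.$$

We turn to the estimates, again for general $\gamma$. Fix $t=\norm v^2$ and set
$$g=\un{G_v},\qquad\rho=-\Im g,\qquad\un\Theta=y+\rho,\qquad\sigma=\sigma_0+t\eta(\rho),\qquad J_v=\sum_i\sigma^{-1/2}a_i\Theta_va_i\sigma^{-1/2}.$$
The first four objects, and the distribution of $J_v$, depend on $v$ only through $t$. Note that $\sigma\in\M_D$. We call a reduced word \emph{balanced} if $\Vert\sigma_0^{-1/2}c_j\sigma_0^{-1/2}\Vert\le1$ for $0<j<n$.

\begin{lemma}\label{weights}
We have $\Vert\sigma^{1/2}\un\Theta\sigma^{1/2}\Vert\le C$. Every balanced word $Q$ of length $n$ and variance $t$ satisfies
$$Q\sigma_0Q^*\le C\Theta_{v_1},\qquad Q^*\sigma_0Q\le C\Theta_{v_n},\qquad\un Q^*\sigma\un Q\le C\un\Theta,\qquad\Vert\sigma^{1/2}\un Q\sigma^{1/2}\Vert\le C.$$
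\end{lemma}

\begin{proof}
Apply $\EE_1$ to $(b-\LL(H+x(v)))G_v=1$ and use \eqref{SD}. This gives the Dyson equation $g^{-1}=b-\LL(H)-t\eta(g)$, and therefore $\rho=g^*(\Im b+t\eta(\rho))g$. By \eqref{CS} and Lemma \ref{ward} we also have $yg^*g\le y\EE_1(G_v^*G_v)\le C\un\Theta$. Adding the two gives $g^*\sigma g\le C\un\Theta$.

Let $T=\sigma^{1/2}g\sigma^{1/2}$. Then
$$T^*T\le C\sigma^{1/2}\un\Theta\sigma^{1/2}=C(y\sigma-\Im T).$$
Since $\norm{y\sigma}\le C$, we get $\norm T^2\le C(1+\norm T)$. So $T$ and $\sigma^{1/2}\un\Theta\sigma^{1/2}$ are bounded by $C$. This proves the lemma for $n=1$. The same argument, starting from Lemma \ref{ward}, gives $\Vert\sigma_0^{1/2}G_v\sigma_0^{1/2}\Vert\le C$.

For $n\ge2$ it follows that $Q=G_{v_1}\sigma_0^{1/2}B\sigma_0^{1/2}G_{v_n}$ with $\norm B\le C$, and the first two inequalities follow from Lemma \ref{ward}. For the third, apply \eqref{CS} to the factors $\sigma^{1/2}G_{v_1}\sigma_0^{1/2}$ and $B\sigma_0^{1/2}G_{v_n}$. This gives $\un Q^*\sigma\un Q\le C\Vert\sigma^{1/2}\un\Theta\sigma^{1/2}\Vert\,\un\Theta$. Multiplying by $\sigma^{1/2}$ on both sides gives the fourth.
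\end{proof}

The next lemma is the central estimate.

\begin{lemma}\label{key}
Let $\gamma=0$. Let $Q_1,\dots,Q_4$ be reduced words of variance $t$ and total length $n$, whose coefficients have norm at most one. For every $\lambda\in\R$,
$$t\,|\B(Q_1,\dots,Q_4)|\le C\eps^2y^{2-n},\qquad\int_0^1y^{n-3}\,t\,|\B(Q_1,\dots,Q_4)|\,dy\le C\eps^2.$$
\end{lemma}

\begin{proof}
Here $\sigma_0=y$. If $Q_j$ has length $n_j$, then $\widehat Q_j=y^{n_j-1}Q_j$ is balanced. So each term of \eqref{BT} equals $y^{4-n}\T(B_1,B_2,B_3,B_4)$, where
$$B_1=\sigma^{1/2}\un{\widehat Q_1}a_{i'}\sigma^{-1/2},\quad B_2=\sigma^{1/2}\un{\widehat Q_2}\sigma^{1/2},\quad B_3=\sigma^{-1/2}a_i\widehat Q_3,\quad B_4=a_{i'}\widehat Q_4a_i\sigma^{-1/2}.$$
By Lemma \ref{weights}, for suitable vectors $v,v'$,
$$B_1^*B_1\le C\EE_1(J_v),\qquad\norm{B_2}\le C,\qquad B_3B_3^*\le CJ_v/y,\qquad B_4^*B_4\le CJ_{v'}/y.$$
Since $\EE_1$ contracts $L^{3/2}$, Lemma \ref{twist} and H\"older's inequality with exponents $(3,\infty,3,3)$ give
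\begin{equation}\label{holder}
|\B(Q_1,\dots,Q_4)|\le C\eps^2y^{3-n}\,\tau(J_v^{3/2}).
\end{equation}

Let $p=P(H+x(v),Z)$, and evaluate $V$ at the same arguments. For all $y>0$ put
$$Y_y=\big((p-\lambda)^2+y^2\big)^{-1},\qquad r_y=t\eta(VY_yV^*),\qquad\theta_y=(1+r_y)^{-1}.$$
By \eqref{schur}, $-\Im G_v=yVY_yV^*$. Hence $\sigma=y\theta_y^{-1}$ and
$$J_v=\sum_i\theta_y^{1/2}a_i(1+VY_yV^*)a_i\theta_y^{1/2}.$$
Since $\theta_y\le1$, the triangle inequality in $L^{3/2}$ and \eqref{ALT} yield
\begin{equation}\label{Jbound}
t\,\tau(J_v^{3/2})\le C+C\,\tau\big(\theta_y^{3/2}\,t\eta(VY_y^{3/2}V^*)\big).
\end{equation}

We claim that
\begin{equation}\label{scales}
Y_y^{3/2}\le\frac3y\int_1^\infty(Y_y-Y_{\ell y})\,\frac{d\ell}{\ell^2}.
\end{equation}
It is enough to check this when $p$ is a real number. Write $Y_y=w^{-2}$ with $w\ge y$. The integrand is non-negative, and $Y_y-Y_{\ell y}\ge\frac34w^{-2}$ for $\ell\ge2w/y$. So the right side is at least $\frac98w^{-3}$, as claimed.

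The function $h(y)=\tau((1+r_y)^{-1/2})$ is non-decreasing with values in $[0,1]$. The map $r\mapsto\tau((1+r)^{-1/2})$ is convex on positive matrices, so it lies above its tangent at $r_y$:
$$h(\ell y)-h(y)\ge\tfrac12\,\tau\big(\theta_y^{3/2}(r_y-r_{\ell y})\big).$$
Together with \eqref{Jbound} and \eqref{scales}, this gives
$$t\,\tau(J_v^{3/2})\le C+\frac Cy\int_1^\infty\big(h(\ell y)-h(y)\big)\frac{d\ell}{\ell^2}.$$
The right side is at most $C/y$. Its integral over $y\in(0,1]$ is at most $C$, because $\int_0^1(h(\ell y)-h(y))\,dy/y\le\log\ell$ by telescoping. We conclude with \eqref{holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}]
By Lemma \ref{defect} and \eqref{crossing}, the quantity $\eps^2\tau(Q_{t_1\dots t_k})$ is an average of bounded linear combinations of terms $\langle v,v'\rangle\B(Q_1,\dots,Q_4)$. The words have bounded coefficients, variance $t_k$ and total length $4k+1$, and $|\langle v,v'\rangle|\le t_k$. Apply Lemma \ref{key} with $H=W_{1-t_k}$ and take the expectation. For every $\lambda$ and $0<|y|\le1$ we get
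\begin{equation}\label{Rbound}
|R_k(\lambda+\ii y)|\le L|y|^{1-4k},\qquad\int_{-1}^1|y|^{4k-2}\,|R_k(\lambda+\ii y)|\,dy\le L.
\end{equation}
Here \eqref{expansion} and the estimates for $y<0$ follow by changing the signs of $z$ and $\LL$.

Now replace $(N,Z)$ by $(\ell N,I_\ell\otimes Z)$, and call the remainder $R_k^{(\ell)}$. By Proposition \ref{wick} the $F_j$ do not change. Hence $R_k^{(\ell)}=F_k+(\eps/\ell)^2R_{k+1}^{(\ell)}$ tends to $F_k$ pointwise. By Fatou's lemma, $F_k$ also satisfies \eqref{Rbound} for $k\ge1$.

It remains to take boundary values, by the usual Helffer--Sj\"ostrand argument. Let $n=4k-1$ and let $F$ be $F_k$ or $R_k$. Let $\chi_0$ be a smooth cutoff supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$. The extension $\tilde f(\lambda+\ii y)=\chi_0(y)\sum_{l<n}f^{(l)}(\lambda)(\ii y)^l/l!$ satisfies
$$|\bar\partial\tilde f(\lambda+\ii y)|\le C_n|y|^{n-1}\sum_{l\le n}|f^{(l)}(\lambda)|.$$
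For $0<\delta<\frac12$, Stokes' formula gives
$$\int f(\lambda)F(\lambda+\ii\delta)\,d\lambda=2\ii\iint_{y>\delta}\bar\partial\tilde f(z-\ii\delta)\,F(z)\,d\lambda\,dy,$$
and there is a similar formula below the real axis. By \eqref{Rbound} and dominated convergence, the limit
$$[F](f)=\lim_{\delta\downarrow0}\frac1{2\pi\ii}\int f(\lambda)\big(F(\lambda-\ii\delta)-F(\lambda+\ii\delta)\big)\,d\lambda$$
exists and is bounded by $L\norm f_{W^{n,1}}$. Set $\alpha_j=[F_j]$ for $j\ge0$. Stieltjes inversion identifies $\alpha_0$, and turns \eqref{expansion} into $\RR_k(f)=\eps^{2k}[R_k](f)$. Finally, \eqref{schur} shows that $F_j$ is holomorphic outside the spectrum of $P(x,Z)$. So $\alpha_j$ is supported in this spectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Choose $K\ge1$, polynomial in $\norm Z$, such that $\norm{P(Y,Z)}<K$ whenever $\norm Y\le3$. Let $\chi$ equal $1$ on $[-K,K]$ and vanish outside $[-2K,2K]$, with derivatives bounded independently of $K$. For $f$ without compact support, $\alpha_j(f)$ means $\alpha_j(\chi f)$. Then
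\begin{equation}\label{cutoff}
|\RR_k((1-\chi)f)|\le\norm f_\infty\,\mathbb P\big(\norm{X^N}>3\big)\le Le^{-cN}\norm f_\infty.
\end{equation}
Since $\norm{\chi f}_{W^{4k-1,1}}\le L\norm f_{\CC^{4k-1}}$, Theorem \ref{sobolev} gives, for all $k\ge1$,
\begin{equation}\label{Ck}
|\alpha_k(f)|\le L\norm f_{\CC^{4k-1}},\qquad|\RR_k(f)|\le L\eps^{2k}\norm f_{\CC^{4k-1}}.
\end{equation}
Theorem \ref{main1} is the case $k=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Assume $\eps\le1$. Let $\mathcal N(\lambda)=\RR_1(\mathbf 1_{(-\infty,\lambda]})$ be the difference of the two distribution functions, and let $\Pi_y(u)=y/(\pi(u^2+y^2))$ be the Poisson kernel. The range $s<3$ rests on the following estimate. It is essential that the logarithm is bounded at the scale $y=\sqrt\eps$.

\begin{prop}\label{poisson}
For all $y>0$, we have $\norm{\Pi_y*\mathcal N}_\infty\le L\,\eps\log(2+\eps/y^2)$.
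\end{prop}

We first give a second bound on $\B$.

\begin{lemma}\label{key2}
Let $\kappa=\max_i\Vert\sigma^{-1/2}a_i\sigma_0^{-1/2}\Vert$. If $Q_1,\dots,Q_4$ are balanced words of variance $t$, then $t\,|\B(Q_1,\dots,Q_4)|\le C\eps^2\kappa^2$.
\end{lemma}

\begin{proof}
This time we write each term of \eqref{BT} as $\T(B_1,B_2,B_3,B_4)$ with
$$B_1=\sigma_0^{-1/2}a_i\un{Q_1}a_{i'}\sigma^{-1/2},\quad B_2=\sigma^{1/2}\un{Q_2}a_i\sigma_0^{-1/2},\quad B_3=\sigma_0^{1/2}Q_3a_{i'}\sigma^{-1/2},\quad B_4=\sigma^{1/2}Q_4\sigma_0^{1/2}.$$
Lemma \ref{weights} gives
$$\norm{B_1}_2^2\le C\kappa^2\tau(J_v),\qquad\norm{B_2}\le C\kappa,\qquad\norm{B_3}_2^2\le C\tau(J_v),\qquad\norm{\EE_1(B_4B_4^*)}\le C.$$
In Lemma \ref{twist} we may replace $B_4U^*B_3$ by $\EE_1(B_4U^*B_3)$, since the other factor lies in $\M_D\otimes\M_N$. By \eqref{CS}, $\norm{\EE_1(B_4U^*B_3)}_2\le C\norm{B_3}_2$. Thus $|\T|\le C\eps^2\kappa^2\tau(J_v)$. Finally
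\begin{equation}\label{etasigma}
t\eta(\un\Theta)=t\eta(\rho)+ty\,\eta(1)\le C\sigma,
\end{equation}
so that $t\,\tau(J_v)=\tau(\sigma^{-1}t\eta(\un\Theta))\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poisson}]
The Poisson kernels form a semigroup, so we may assume $y\le\sqrt\eps$. Fix $\lambda$ and a unit vector $e$, and let $G=G_{\sqrt te}$. The spectrum of $G^{-1}$ lies in the closed upper half-plane and avoids $0$. Using the logarithm cut along the negative imaginary axis, define
$$\phi(t,H,\gamma)=\Im\,\tau\big(\log G^{-1}+(1-\ii)\gamma G\big).$$

\emph{Step 1: the value at $\gamma=0$.} In \eqref{factor}, replace $\Omega$ by $\Omega_u=1+u(\Omega-1)$ with $0\le u\le1$. The product stays invertible with non-negative imaginary part. The trace of its logarithm has derivative $2\Re\,\tau(\Omega_u^{-1}\partial_u\Omega_u)=0$. The block $-\Gamma$ is always invertible, so the trace of its negative spectral projection is independent of $(t,H)$. Consequently, up to an additive constant,
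\begin{equation}\label{phizero}
m\,\phi(t,H,0)=\tau\big(\arg(z-P(H+\sqrt t\,x,Z))\big).
\end{equation}

\emph{Step 2: monotonicity in $\gamma$.} The derivative of $\phi$ with respect to $\gamma$, in a direction $\delta\ge0$, is
$$d\phi[\delta]=-2\tau(\delta\rho)-2\Im\,\tau(\delta G\gamma G).$$
Since $\gamma\le\Im b$, the Cauchy--Schwarz inequality and \eqref{wardid} give $|\tau(\delta G\gamma G)|\le\tau(\delta\rho)$. Hence
\begin{equation}\label{monotone}
-4\tau(\delta\rho)\le d\phi[\delta]\le0.
\end{equation}

\emph{Step 3: the barrier.} Let $\beta(u)=\eps\log(1+u/y)-yu$. This function vanishes at $0$, increases up to $u_0=\eps/y-y\in[0,1/y)$, and then strictly decreases. Set
$$\Phi(t,H)=\max_{0\le\gamma\le1/y}\big\{\phi(t,H,\gamma)+\tau(\beta(\gamma))\big\}.$$
By \eqref{monotone},
\begin{equation}\label{sandwich}
\phi(t,H,0)\le\Phi(t,H)\le\phi(t,H,0)+\eps\log(\eps/y^2).
\end{equation}
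A maximizer $\gamma$ satisfies $\gamma\le u_0$, since otherwise $\min(\gamma,u_0)$ would do strictly better. It can therefore be perturbed in every direction $\delta\ge0$. The first order condition and \eqref{monotone} give $\eps\sigma_0^{-1}-y\le4\EE_0(\rho)$. By \eqref{etasigma}, it follows that
$$t\eps\,a_i\sigma_0^{-1}a_i\le4t\eta(\un\Theta)\le C\sigma.$$
So $\kappa^2\le C/(t\eps)$ at a maximizer. For every $\gamma$ we also have $\kappa^2\le C/y^2$.

\emph{Step 4: the maximum principle.} For fixed $\gamma$, the computation of Lemma \ref{defect} gives
$$\D\,\tau(\log G^{-1})=-\tfrac12\mathcal X(G,G),\qquad\D\,\tau(\gamma G)=\mathcal X(G\gamma G,G).$$
The words $G$ and $G\gamma G$ are balanced. By \eqref{crossing} and Lemma \ref{key2}, $|\D\phi|\le C\eps^2\kappa^2$. In particular, at a maximizer,
$$|\D\phi|\le C\,\omega(t),\qquad\omega(t)=\min(\eps/t,\ \eps^2/y^2).$$
The function $\Psi(t)=\E\,\Phi(t,W_{1-t})$ is continuous on $[0,1]$. Fix $t>0$ and a measurable choice $\gamma_*$ of maximizer at $(t,W_{1-t})$. For $t'<t$, use $\gamma_*$ as a competitor at time $t'$. It\^o's formula gives
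$$\Psi(t')-\Psi(t)\ge\int_{t'}^t\E\big[\D\phi(u,W_{1-u},\gamma_*)\big]\,du.$$
The function $\D\phi$ is continuous and grows at most polynomially in $H$. By dominated convergence,
$$\liminf_{t'\uparrow t}\frac{\Psi(t')-\Psi(t)}{t-t'}\ge-L\,\omega(t).$$
Since $\Psi$ and $\omega$ are continuous, this integrates to $\Psi(0)-\Psi(1)\ge-L\eps(1+\log(\eps/y^2))$. Together with \eqref{phizero} and \eqref{sandwich}, we obtain
$$-\pi\,(\Pi_y*\mathcal N)(\lambda)=\RR_1\big(\arg(z-\cdot)\big)\ge-L\eps\log(2+\eps/y^2),$$
where the equality is an integration by parts. Replacing $(P,\lambda)$ by $(-P,-\lambda)$ changes the sign of the left side and gives the opposite inequality.
\end{proof}

Fix a Schwartz function $\varrho$ whose Fourier transform equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $f_y=f*y^{-1}\varrho(\cdot/y)$. All moments of $\varrho$ of positive order vanish. Taylor's formula thus gives the standard bounds, for $0<y\le1$ and integers $n\ge0$,
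\begin{equation}\label{LP}
\norm{f_y}_{\CC^n}\le C_{s,n}\,y^{s-n}\norm f_{\CC^s}\ \ (n\ge s),\qquad\norm{f-f_y}_{\CC^n}\le C_{s,n}\,y^{s-n}\norm f_{\CC^s}\ \ (n<s).
\end{equation}
If $f$ is supported in $[-2K,2K]$, the same bounds hold with $W^{n,1}$ on the left and an extra factor $K$ on the right.

Let $\psi$ be a Schwartz function with Fourier support in $[-1/y,1/y]$. The function $e^{|\xi|}\hat\varrho(\xi/2)$ is Lipschitz with compact support, so it is the Fourier transform of an integrable function. After rescaling, this shows that $\psi'=\Pi_y*\tilde\psi$, where $\Vert\tilde\psi\Vert_{L^1}$ is at most a universal constant times $\norm{\psi'}_{L^1}$. Since $\RR_1(\psi)=-\int\psi'\mathcal N$, Proposition \ref{poisson} gives
\begin{equation}\label{band}
|\RR_1(\psi)|\le L\,\eps\log(2+\eps/y^2)\,\norm{\psi'}_{L^1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
The properties of the $\alpha_j$ come from Theorem \ref{sobolev} and \eqref{Ck}. By \eqref{cutoff} we may assume that $f$ is supported in $[-2K,2K]$, and we normalize $\norm f_{\CC^s}=1$. Let $h=\sqrt\eps$.

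Suppose first that $4k-1<s\le4k+3$ for some $k\ge1$. We have to bound $\RR_{k+1}(f)$. Apply \eqref{Ck} at order $k+1$ to $f_h$. Apply it at order $k$ to $f-f_h$, using $\RR_{k+1}=\RR_k-\eps^{2k}\alpha_k$. By \eqref{LP},
$$|\RR_{k+1}(f)|\le L\big(\eps^{2k+2}h^{s-4k-3}+\eps^{2k}h^{s-4k+1}\big)=2L\,\eps^{(s+1)/2}.$$

Suppose now that $1<s\le3$. Write $f=f_h+\sum_{j\ge1}(f_{2^{-j}h}-f_{2^{1-j}h})$, where the series converges uniformly. Use Theorem \ref{main1} for the first term and \eqref{band} for the others. This gives
$$|\RR_1(f)|\le L\eps^2h^{s-3}+L\eps\sum_{j\ge1}j\,(2^{-j}h)^{s-1}\le L\,\eps^{(s+1)/2},$$
since the sum converges for $s>1$.
\end{proof}

\section{Consequences and optimality}\label{conseq}

\subsection{Proof of Corollaries \ref{stieltjes} and \ref{rough}}

Corollary \ref{stieltjes} follows from \eqref{expansion} and the first bound of \eqref{Rbound}, with $k=1$.

For Corollary \ref{rough}, assume again that $f$ is supported in $[-2K,2K]$ and $\norm f_{\CC^s}=1$. Take $y=\eps\log(e/\eps)\in[\eps,1]$. By \eqref{LP} and \eqref{band},
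$$|\RR_1(f)|\le2\norm{f-f_y}_\infty+|\RR_1(f_y)|\le Ly^s+L\eps\log(2+1/\eps)\,y^{s-1}\le Ly^s.$$

\subsection{Proof of Theorem \ref{lower}}

We use the flip of two tensor factors to make $M\times M$ blocks of two GUE matrices commute. The flip is a well-known extremal example for traces of this kind, see \cite{Par2,CY}. The sum of two commuting blocks has eigenvalues outside the spectrum of its free model. We place many such blocks at separated energies, and show that they interact only weakly.

In this subsection $C$ is a universal constant. Let $n=4n_0+1$ with $n_0\ge0$, and let $\delta\ge10$. On $\C^n\otimes\C^M\otimes\C^M$ consider
$$T=T_0+Y,\qquad Y=Y_1+Y_2.$$
Here $T_0=\delta\diag(-2n_0,\dots,2n_0)$ acts on the first factor. The matrices $Y_1,Y_2$ are independent GUE matrices of size $nM$, rescaled so that their entries have variance $1/M$. They act on the factors $(1,2)$ and $(1,3)$ respectively. In terms of partial traces,
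$$\eta'(B):=\E[YBY]=M^{-1}\Tr_{12}B+M^{-1}\Tr_{13}B.$$
Let $T_{\rm free}$ be the sum of $T_0$ and a matrix-valued semicircular element with covariance $\eta'$. Fix a non-zero smooth function $\psi\ge0$ supported in $[3,\frac72]$, and put $f_0(u)=\sum_{|l|\le n_0}\psi(u-l\delta)$.

\begin{lemma}\label{comb}
There are universal constants $\delta\ge10$ and $c_0>0$ such that, for all $n_0$ and $M$, the support of $f_0$ is disjoint from the spectrum of $T_{\rm free}$ and
$$\E\Tr f_0(T)\ge c_0(2n_0+1)M^2.$$
\end{lemma}

\begin{proof}
Fix $|l|\le n_0$, and let $k$ range over $\{-2n_0,\dots,2n_0\}$. For complex $w$ with $|w|\le3$,
\begin{equation}\label{sums}
\Big|\sum_{k\ne l}\frac1{w-(k-l)\delta}\Big|\le\frac C\delta,\qquad\sum_{k\ne l}\frac1{|w-(k-l)\delta|^2}\le\frac C{\delta^2}.
\end{equation}
For the first bound, pair opposite values of $k-l$. At most $2n_0$ terms remain, and they have $|k-l|>n_0$.

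\emph{Step 1: the free spectrum.} For $B\in\M_n$ we have $\eta'(B)=2\Tr_{\M_n}B$. By the free Wick formula, the distribution of $T_{\rm free}$ is the free convolution of that of $T_0$ with the semicircle law of variance $2n$. Biane's description of such convolutions \cite{Bia} shows that if $u$ is real and $2\sum_k(u-k\delta)^{-2}<1$, then $u+2\sum_k(u-k\delta)^{-1}$ lies outside the support. The support equals the spectrum because the trace is faithful.

Take $u=l\delta+w$ with $w\in[\frac32,3]$. Then $2/w^2\le\frac89$, and $w+2/w$ covers $[\frac{17}6,\frac{11}3]$. By \eqref{sums}, the interval $l\delta+[3,\frac72]$ lies outside the spectrum once $\delta$ is large.

\emph{Step 2: the resolvent of a minor.} Let $p_l$ be the projection onto the $l$-th coordinate of $\C^n$. Put $\varphi=M^{-2}\Tr$ and $|B|_2^2=\varphi(B^*B)$, so that $\varphi(p_l)=1$. Fix $w$ with $|w|\le2$ and $\Im w\ge1$. Let $G$ and $G^0$ be the resolvents at $l\delta+w$ of the compressions of $T$ and $T_0$ to the range of $1-p_l$. Set $a=|\E\varphi(G)|$. We claim that
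\begin{equation}\label{apriori}
\E|G|_2^2\le a,\qquad\E|p_l\eta'(G)|_2^2\le4a^2+8a,\qquad a\le C/\delta.
\end{equation}

The first bound follows from $G^*G=-\Im G/\Im w$. For the second, unitary invariance in the last two factors gives $\E\eta'(G)=2\E\varphi(G)$. Expand $M^{-1}\Tr_{12}G=\sum_c\varphi(c^*G)\,c$ in a basis of $M^2$ unitaries of the third factor, orthonormal for the normalized trace. A partial trace over $\C^M$ increases the Hilbert--Schmidt norm by at most $\sqrt M$. So the Gaussian Poincar\'e inequality gives
$$\operatorname{Var}\varphi(c^*G)\le2M^{-2}\,\E|Gc^*G|_2^2\le2M^{-2}a.$$
Summing over $c$, and treating $\Tr_{13}$ in the same way, proves the second bound.

Gaussian integration by parts gives $\E G=G^0+G^0\,\E[\eta'(G)G]$. The matrix $G^0$ acts on the first factor and $\eta'(G)$ on the other two, so $|G^0\eta'(G)|_2=|G^0|_2\,|p_l\eta'(G)|_2$. By \eqref{sums} and the first two bounds,
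$$a\le\frac C\delta\,(1+a+a^{3/2}).$$
The same inequality holds when $Y$ is multiplied by any $\vartheta\in[0,1]$. For large $\delta$ it excludes the value $a=1$. Since $a$ is continuous in $\vartheta$ and $a\le C/\delta$ at $\vartheta=0$, we have $a<1$ throughout. This proves the third bound.

\emph{Step 3: one block.} By the Schur complement formula,
$$p_l(l\delta+w-T)^{-1}p_l=(w-p_lYp_l-K^*GK)^{-1},\qquad K=(1-p_l)Yp_l.$$
The matrix $K$ is independent of $G$. It has the form $\sum_\alpha\xi_\alpha K_\alpha$, with independent standard complex Gaussian variables $\xi_\alpha$ and $\sum_\alpha K_\alpha K_\alpha^*=2(1-p_l)$. Given $G$, the mean of $K^*GK$ is $p_l\eta'(G)$, and its variance for $|\cdot|_2$ is $\sum_{\alpha,\alpha'}|K_\alpha^*GK_{\alpha'}|_2^2=4|G|_2^2$. By \eqref{apriori}, $\E|K^*GK|_2^2\le C/\delta$.

Define a probability measure by $\nu(f)=\E\varphi(p_lf(T-l\delta))$. Let $\nu_M$ be the mean spectral measure of the block $p_lYp_l$. By the resolvent identity, the Stieltjes transforms of $\nu$ and $\nu_M$ differ by at most $C/\sqrt\delta$ at each admissible $w$. The functions $u\mapsto(w-u)^{-1}$ and their conjugates span a dense subspace of $\CC_0(\R)$. Hence $|\nu(\psi)-\nu_M(\psi)|\to0$ as $\delta\to\infty$, uniformly in $n_0$, $l$ and $M$.

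The block $p_lYp_l$ is the sum of two independent GUE matrices of size $M$ acting on different factors. So $\nu_M$ is the classical convolution square of the mean spectral measure of the GUE. It has full support for every $M$. As $M\to\infty$ it converges to the convolution square of the semicircle law, whose support is $[-4,4]$. Therefore $2c_0:=\inf_M\nu_M(\psi)$ is positive, and $\nu(\psi)\ge c_0$ for large $\delta$. Since $\psi\ge0$, summing over $|l|\le n_0$ completes the proof.
\end{proof}

To prove Theorem \ref{lower}, let $h\in\{\eps,\sqrt\eps\}$ and $n_0=\lfloor1/(2\delta h)\rfloor$. Either $n=1$ or $n\le5n_0\le1/\eps$, so $nM\le N$ in both cases. View $\C^n\otimes\C^M$ as a subspace of $\C^N$. On $\C^n\otimes\C^M\otimes\C^M$ define
$$Z_1=(h/\sqrt\eps)^{1/2}I,\qquad Z_2=(h/\sqrt\eps)^{1/2}F,\qquad Z_3=hT_0/2,$$
where $F$ exchanges the last two factors. Extend these matrices by zero to $\C^N\otimes\C^M$. They have norm at most $1$. The matrix $P(X^N,Z)$ has the law of $hT\oplus0$, and $P(x,Z)$ has the distribution of $hT_{\rm free}\oplus0$.

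Let $f=f_0(\cdot/h)$. It vanishes near $0$, so by Lemma \ref{comb} its support avoids the spectrum of $P(x,Z)$. Moreover $\norm f_{\CC^s}\le C_sh^{-s}$, and
$$\E\big[\tau\big(f(P(X^N,Z))\big)\big]\ge c_0(2n_0+1)\,\eps\ge\frac{c_0\,\eps}{2\delta h}\ge c_s\,\eps\,h^{s-1}\norm f_{\CC^s}.$$
We take $h=\sqrt\eps$ if $s\ge1$, and $h=\eps$ if $s<1$. \qed

\begin{thebibliography}{99}

\bibitem{And} G.~W. Anderson. Convergence of the largest singular value of a polynomial in independent Wigner matrices. \emph{Ann. Probab.} 41 (2013).

\bibitem{BBvH} A.~S. Bandeira, M.~T. Boedihardjo and R.~van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234 (2023).

\bibitem{BSS} J.~Batson, D.~A. Spielman and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41 (2012).

\bibitem{BMS} S.~T. Belinschi, T.~Mai and R.~Speicher. Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem. \emph{J. Reine Angew. Math.} 732 (2017).

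\bibitem{BDLL} C.~Bertucci, M.~Debbah, J.-M. Lasry and P.-L. Lions. A spectral dominance approach to large random matrices. \emph{J. Math. Pures Appl.} 164 (2022).

\bibitem{Bia} P.~Biane. On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.} 46 (1997).

\bibitem{CGV} C.-F. Chen, J.~Garza-Vargas and R.~van Handel. A new approach to strong convergence II. The classical ensembles. arXiv:2412.00593.

\bibitem{CGP} B.~Collins, A.~Guionnet and F.~Parraud. On the operator norm of non-commutative polynomials in deterministic matrices and iid GUE matrices. \emph{Camb. J. Math.} 10 (2022). arXiv:1912.04588.

\bibitem{CY} B.~Collins and W.~Yuan. Operator norm bounds for multi-leg matrix tensors and applications to random matrix theory. arXiv:2603.27659.

\bibitem{DS} K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I. North-Holland, 2001.

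\bibitem{HT} U.~Haagerup and S.~Thorbj\o rnsen. A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group. \emph{Ann. of Math.} 162 (2005).

\bibitem{HP} F.~Hansen and G.~K. Pedersen. Jensen's inequality for operators and L\"owner's theorem. \emph{Math. Ann.} 258 (1982).

\bibitem{Kos} H.~Kosaki. An inequality of Araki--Lieb--Thirring (von Neumann algebra case). \emph{Proc. Amer. Math. Soc.} 114 (1992).

\bibitem{Male} C.~Male. The norm of polynomials in large random and deterministic matrices. \emph{Probab. Theory Related Fields} 154 (2012).

\bibitem{MS} J.~A. Mingo and R.~Speicher. \emph{Free Probability and Random Matrices}. Springer, 2017.

\bibitem{Par1} F.~Parraud. Asymptotic expansion of smooth functions in polynomials in deterministic matrices and iid GUE matrices. \emph{Comm. Math. Phys.} 399 (2023). arXiv:2011.04146.

\bibitem{Par2} F.~Parraud. The spectrum of a tensor of random and deterministic matrices. arXiv:2410.04481.

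\bibitem{Voi} D.~Voiculescu. Limit laws for random matrices and free products. \emph{Invent. Math.} 104 (1991).

\end{thebibliography}

\end{document}
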